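# The multigraded Nijenhuis–Richardson algebra from the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the principal theorems of Lecomte, Michor and Schicketanz. One application of the Leibniz rule yields both the Jacobi identity of the multigraded Nijenhuis–Richardson algebra and its universal property. Their classification of the formal deformations associated to cocycles follows from one transformation formula.

## 1. Introduction

Let $V$ be a $\mathbb Z^n$-graded vector space. Extending [2] and [9], Lecomte, Michor and Schicketanz [8] constructed two $\mathbb Z^{n+1}$-graded Lie algebras $M(V)$ and $A(V)$, which detect the associative and the Lie structures on $V$. They proved that $A(V)$ is universal, and they used it to produce and classify formal deformations. We prove these results (Theorems 2.3, 3.3, 3.4 and 5.6 of [8]) in full generality, without using any statement of [8].

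The known proofs treat the Jacobi identity of $A(V)$ and its universal property separately. In [8] the first rests on a long computation with the alternator, which is omitted there, and the second on an induction. One may instead identify multilinear maps with derivations or coderivations of an auxiliary algebra or coalgebra, see [11] and [7, §2]. This explains the Jacobi identity, but universality remains to be proved. In the recursive approach to Kantor's construction [3], see [10, §2] and the recent account [5, §3], one induction gives the Jacobi identity and another gives the homomorphism property. The symmetric maps must then be singled out.

Our proof rests on the following observation. Iterated brackets with elements of $V$ define a map $\varepsilon:E\to A(V)$ for each Lie algebra $E$ competing in the universal property. In the Leibniz expansion of $\varepsilon[Y,Z]$ only two kinds of terms survive, and they are the two halves of the Nijenhuis–Richardson bracket. This does not presuppose that $A(V)$ is a Lie algebra. For $E=M(V)$ the map $\varepsilon$ is onto, so the same expansion *proves* that it is one. No auxiliary algebra, recursive definition or alternator identity is needed.

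The map $\varepsilon$ is not new. It occurs in [3] and [8], and it is a case of Voronov's higher derived brackets [12], which give a homomorphism into an already known Lie algebra of vector fields. The simplification lies in using it to obtain the Lie structure of the target as well. For $M(V)$ we keep Gerstenhaber's argument [2].

The deformation theorem goes back, for Lie algebras, to De Wilde and Lecomte [1], [6]. The proof in [8] describes equivalences by differential equations, computes their action on cocycles, solves a coupled system for two unknown series, and refers to earlier papers for two steps. We let equivalences act only on the deformation, and we keep the cocycle fixed. Both directions of the classification then follow from formula (9) below. Differentiating along $e^{t\operatorname{ad}S}$, as we do there, is a standard device of deformation theory, see [4].

## 2. Multigraded associative algebra structures

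**2.1. Conventions.** The ground field has characteristic 0. For homogeneous elements $a,b$ we put
$$(a|b)=(-1)^{\langle\deg a,\deg b\rangle},$$
where $\langle\ ,\ \rangle$ is the standard inner product of multidegrees. The degree of a word is the sum of the degrees of its letters. The *sign of a rearrangement* of a word is the product of the $(a|b)$ over the pairs of letters whose order is reversed. A multigraded Lie algebra satisfies $[Y,Z]=-(Y|Z)[Z,Y]$ and the Jacobi identity, which we write as
$$[[Y,Z],X]=[Y,[Z,X]]+(Z|X)\,[[Y,X],Z].\tag{1}$$

For $k\ge-1$ let $M^{(k,\kappa)}(V)$ be the space of $(k+1)$-linear maps $V\times\dots\times V\to V$ which raise the total $\mathbb Z^n$-degree by $\kappa$. We call $k$ the form degree and $\kappa$ the weight. Let $M(V)$ be the direct sum of these spaces.

In particular $X\in V^x$ is regarded as an element of degree $(-1,x)$, so that $(X|X')=-(-1)^{\langle x,x'\rangle}$. The sign of a rearrangement of elements of $V$ is therefore the multigraded sign of [8, 3.1].

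For $K,L$ of form degrees $k,l$ define
$$(K\circ L)(X_0,\dots,X_{k+l})=\sum_{i=0}^k(L|X_0\cdots X_{i-1})\,K(X_0,\dots,L(X_i,\dots,X_{i+l}),\dots,X_{k+l}),$$
$$[K,L]_M=K\circ L-(K|L)\,L\circ K .$$
Note that $X\circ L=0$ for $X\in V$. Our brackets differ from those of [8] by a sign, which is dealt with in 3.4.

**2.2. Theorem.** *$M(V)$ is an $(n+1)$-graded Lie algebra. A product $\mu\in M^{(1,0)}(V)$ is associative if and only if $[\mu,\mu]_M=0$.*

*Proof* (after [2]). The associator $a(K,L,N)=(K\circ L)\circ N-K\circ(L\circ N)$ consists of the terms in which $L$ and $N$ occupy different arguments of $K$. Each term carries the sign of the rearrangement of $K,L,N,X_0,X_1,\dots$ which it displays. Hence $a(K,L,N)=(L|N)\,a(K,N,L)$. The difference of the two sides of (1) is the graded alternating sum of the six associators, and these cancel in pairs. Finally,
$$\tfrac12[\mu,\mu]_M(X_0,X_1,X_2)=\mu(\mu(X_0,X_1),X_2)-\mu(X_0,\mu(X_1,X_2)).\qquad\square$$

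## 3. Multigraded Lie algebra structures and universality

**3.1. Definitions.** Let $A(V)\subset M(V)$ consist of the maps which are multiplied by $(X|X')$ when two adjacent arguments $X,X'$ are exchanged. The alternator $\alpha$, which averages over all signed rearrangements of the arguments, projects $M(V)$ onto $A(V)$.

Let $\mathbf X=(X_0,\dots,X_m)$ be a word in $V$. For a splitting $\{0,\dots,m\}=I\sqcup J$, let $\mathbf X_I,\mathbf X_J$ be the corresponding subwords, and let $s(I,J)$ be the sign of the rearrangement $\mathbf X\mapsto\mathbf X_I\mathbf X_J$. For $K,L\in A(V)$ of form degrees $k,l$ put
$$(K\star L)(\mathbf X)=\sum_{|I|=l+1}s(I,J)\,K(L(\mathbf X_I),\mathbf X_J),\qquad [K,L]_A=K\star L-(K|L)\,L\star K,\tag{2}$$
with $K\star L=0$ if $k=-1$. For the moment $[K,L]_A$ is only known to lie in $M(V)$.

Let $\mathcal E(V)$ be the category of $(n+1)$-graded Lie algebras $E$ with $E^{(-1,*)}=V$ and $E^{(k,*)}=0$ for $k<-1$. Its morphisms are the graded homomorphisms which are the identity on $V$.

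For $Z\in E$ write $Z\mathbf X=[\dots[[Z,X_0],X_1],\dots,X_m]$. If $Z$ has form degree $k$, define
$$\varepsilon Z(X_0,\dots,X_k)=ZX_0\cdots X_k\in V.$$
Since $[V,V]=0$, identity (1) shows that $\varepsilon Z\in A(V)$. The map $\varepsilon$ preserves degrees and is the identity on $V$.

**3.2. Lemma.** *For $E\in\mathcal E(V)$ and $Y,Z\in E$ we have $\varepsilon[Y,Z]=[\varepsilon Y,\varepsilon Z]_A$.*

*Proof.* Let $Y,Z$ have form degrees $k,l$. If $k=l=-1$, both sides vanish. Otherwise let $\mathbf X$ have length $k+l+1$. Identity (1) is a Leibniz rule for each $[\ ,X_i]$, so
$$[Y,Z]\mathbf X=\sum_{I\sqcup J}s(I,J)\,(Z|\mathbf X_I)\,[Y\mathbf X_I,Z\mathbf X_J].$$
The form degrees of $Y\mathbf X_I$ and $Z\mathbf X_J$ add up to $-1$, and $E$ vanishes below form degree $-1$. So in a nonzero term one of the two lies in $V$ and the other has form degree 0.

If $Z\mathbf X_J\in V$, then
$$[Y\mathbf X_I,Z\mathbf X_J]=\varepsilon Y(\mathbf X_I,\varepsilon Z(\mathbf X_J))=(\mathbf X_I|Z\mathbf X_J)\,\varepsilon Y(\varepsilon Z(\mathbf X_J),\mathbf X_I).$$
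As $s(I,J)(\mathbf X_I|\mathbf X_J)=s(J,I)$, these terms add up to $(\varepsilon Y\star\varepsilon Z)(\mathbf X)$.

If $Y\mathbf X_I\in V$, then anticommutativity gives in the same way
$$[Y\mathbf X_I,Z\mathbf X_J]=-(Y\mathbf X_I|Z)\,\varepsilon Z(\varepsilon Y(\mathbf X_I),\mathbf X_J).$$
These terms add up to $-(Y|Z)(\varepsilon Z\star\varepsilon Y)(\mathbf X)$. $\square$

**3.3. Theorem.**

1. *$(A(V),[\ ,\ ]_A)$ is an $(n+1)$-graded Lie algebra, and $K\mapsto(k+1)!\,\alpha K$ is a homomorphism of $M(V)$ onto it. In particular, for $K,L\in A(V)$,*
$$[K,L]_A=\frac{(k+l+1)!}{(k+1)!\,(l+1)!}\,\alpha[K,L]_M.$$
2. *$A(V)$ is a final object of $\mathcal E(V)$. The unique morphism $E\to A(V)$ is $\varepsilon$.*
3. *An element $\mu\in A^{(1,0)}(V)$ is an $n$-graded Lie bracket if and only if $[\mu,\mu]_A=0$.*

*Proof.* 1. Take $E=M(V)$. Here $[K,X]_M=K\circ X$ inserts $X$ into each argument of $K$ in turn. Hence $KX_0\cdots X_k$ contains every ordering of the $X_i$ exactly once, with its sign. That is, $\varepsilon K=(k+1)!\,\alpha K$. So $\varepsilon$ maps onto $A(V)$. By 3.2 the space $A(V)$ is closed under $[\ ,\ ]_A$ and is a homomorphic image of the Lie algebra $M(V)$.

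2. By 3.2, $\varepsilon$ is a morphism. In $A(V)$ we have $[K,X]_A=K(X,\dots)$, so $KX_0\cdots X_k=K(X_0,\dots,X_k)$. Any morphism $\varphi:E\to A(V)$ therefore satisfies
$$(\varphi Z)(X_0,\dots,X_k)=(\varphi Z)X_0\cdots X_k=\varphi(ZX_0\cdots X_k)=\varepsilon Z(X_0,\dots,X_k).$$

3. By (2), the value of $\frac12[\mu,\mu]_A=\mu\star\mu$ at $(X_0,X_1,X_2)$ is
$$\mu(\mu(X_0,X_1),X_2)-\mu(X_0,\mu(X_1,X_2))-(-1)^{\langle x_1,x_2\rangle}\mu(\mu(X_0,X_2),X_1).$$
Its vanishing is identity (1) for the $n$-graded algebra $(V,\mu)$. $\square$

**3.4. Comparison of conventions.** Let $K,L$ have weights $\kappa,\kappa'$. The operator $j$ of [8] is $j(L)K=(-1)^{\langle\kappa,\kappa'\rangle}K\circ L$. By this and 3.3.1, the brackets of [8] are
$$[K,L]^\Delta=-(-1)^{kl}[K,L]_M,\qquad [K,L]^\wedge=-(-1)^{kl}[K,L]_A .$$
Multiplying the bracket of any $E\in\mathcal E(V)$ by $-(-1)^{kl}$ preserves anticommutativity, changes the three terms of (1) by a common sign, and leaves the morphisms unchanged. It is thus an involution of $\mathcal E(V)$, and 2.2 and 3.3 hold equally for $[\ ,\ ]^\Delta$ and $[\ ,\ ]^\wedge$. The resulting formula for $\varepsilon$ corrects the one printed in [8, 3.4] by the factor $(-1)^{k(k+1)/2}$.

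The explicit formula [8, 3.3.1] is a matter of counting. Let $K,L\in A(V)$. The $k+1$ terms of $K\circ L$ have the same alternation, and each splitting in (2) comes from $(l+1)!\,k!$ permutations. Hence
$$i(L)K:=\frac{(k+l+1)!}{(k+1)!\,(l+1)!}\,\alpha(j(L)K)=(-1)^{\langle\kappa,\kappa'\rangle}K\star L .$$

**3.5. Modules.** As in [8, §4], modules are covered by passing to $V\oplus W$. Let $P$ be a product of weight 0 on this space for which $V$ is a subalgebra and $W$ is an ideal of square zero. The equation $[P,P]=0$ gives the associative or Lie identity of $V$ on triples with no entry in $W$. It gives the bimodule or module axioms on triples with one such entry, and it is void on the others. The operator $[P,\ ]$ then has square zero by (1). On maps from $V$ to $W$, extended by zero, the formulas of 2.1 and (2) exhibit it as the Hochschild or Chevalley–Eilenberg differential, up to sign.

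## 4. Structures and their formal deformations

**4.1. Definitions.** Let $\mathcal E$ be an $n$-graded Lie algebra with bracket $\mu=[\ ,\ ]$, and fix $\theta\in\mathbb Z^n$ with $\langle\theta,\theta\rangle$ odd. A *structure* is an element $P\in\mathcal E^\theta$ with $[P,P]=0$. It defines a differential $\partial_P=[P,\ ]$, whose cohomology $H(\mathcal E,\partial_P)$ is a graded Lie algebra.

A *formal deformation* of $P$ is a series $Q\in\mathcal E^\theta[[\lambda]]$ with $[Q,Q]=0$ and $Q_0=P$. An *equivalence* is an automorphism $\mathrm{id}+\lambda\varphi_1+\lambda^2\varphi_2+\cdots$ of the bracket, where the $\varphi_m$ are linear maps of degree 0. Two deformations are *equivalent* if an equivalence maps one to the other. A dot denotes $d/d\lambda$.

By 3.3, the operator $\mathbb D=[\mu,\ ]^\wedge$ is a differential on $A(\mathcal E)$. For $C\in A^{(k,c)}(\mathcal E)$ it reads
$$\mathbb DC=C\star\mu-(-1)^k\mu\star C.\tag{3}$$
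Let $\mathbb H(\mathcal E)$ be its cohomology. We have $\mathbb DT=\operatorname{ad}T$ for $T\in\mathcal E^0$, and the cocycles of degree $(0,0)$ are the derivations of degree 0. So $\mathbb H^0(\mathcal E)=0$ means that all these derivations are inner.

For $C\in A^{(k,c)}(\mathcal E)$, $X\in\mathcal E^\theta$ and $Y\in\mathcal E$ put
$$\eta_X(C)=\frac{C(X,\dots,X)}{(k+1)!},\qquad \eta_X(C;Y)=\frac{C(Y,X,\dots,X)}{k!},\qquad \bar C=(-1)^kC,$$
with $\eta_X(C;Y)=0$ if $k=-1$. Extend these linearly in $C$ and to power series. Cochains are symmetric in arguments of degree $\theta$. So for $Y\in\mathcal E^\theta$, the element $\eta_X(C;Y)$ is the derivative of $X\mapsto\eta_X(C)$ in the direction $Y$.

Let $A_{[p]}$ be the sum of the $A^{(k,c)}(\mathcal E)$ with $(k+1)\theta+c=p$. These spaces grade $A(\mathcal E)$. The map $\eta_X$ sends $A_{[p]}$ to $\mathcal E^p$, and $\mathbb D$ sends $A_{[p]}$ to $A_{[p+\theta]}$.

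For a cocycle $C\in A_{[\theta]}[[\lambda]]$ define the *defect* of $Q\in\mathcal E^\theta[[\lambda]]$ by
$$\delta(Q)=\dot Q+\eta_Q(C).$$
The equation $\delta(Q)=0$ expresses $(m+1)Q_{m+1}$ through $Q_0,\dots,Q_m$. It therefore has exactly one solution with $Q_0=P$. We denote this solution by $P^C$ and say that it is *associated* to $C$.

The following two identities are those of [8, 5.5], in our signs.

**4.2. Lemma.** *Let $C\in A^{(k,c)}(\mathcal E)$ and $X\in\mathcal E^\theta$. Then*
$$\eta_X(\mathbb DC)=\tfrac12\eta_X(C;[X,X])-[\eta_X(\bar C),X].\tag{4}$$
*If $\mathbb DC=0$, $[X,X]=0$ and $Y\in\mathcal E^y$, then*
$$\eta_X(C;[Y,X])=[\eta_X(\bar C;Y),X]-(-1)^{(k+1)\langle y,\theta\rangle}[\eta_X(C),Y].\tag{5}$$

*Proof.* Evaluate (3) at $(X,\dots,X)$. By (2), $C\star\mu$ gives $\binom{k+2}2$ equal terms and $\mu\star C$ gives $k+2$ equal terms. Division by $(k+2)!$ yields (4).

Now evaluate (3) at $(Y,X,\dots,X)$ and divide by $(k+1)!$. As $[X,X]=0$, the part $C\star\mu$ gives $\eta_X(C;[Y,X])$. In $\mu\star C$, the $k+1$ terms with $Y$ inside $C$ give $[\eta_X(C;Y),X]$. The remaining term is $(-(-1)^{\langle y,\theta\rangle})^{k+1}[\eta_X(C),Y]$. This yields (5). $\square$

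The same proof applies with coefficients in $\mathbb K[t][[\lambda]]$, where $\mathbb K$ is the ground field. The homogeneous components of a cocycle are cocycles. So for any cocycle $C$, identity (4) applied to $\bar C$ gives
$$2[\eta_X(C),X]=\eta_X(\bar C;[X,X]).\tag{6}$$
If $[X,X]=0$ and $S$ has degree 0, identity (5) gives
$$\eta_X(C;[S,X])=[S,\eta_X(C)]+[\eta_X(\bar C;S),X].\tag{7}$$

**4.3. Lemma.** *Let $C\in A_{[\theta]}[[\lambda]]$ be a cocycle and let $Q$ be a formal deformation of $P$. The following are equivalent:*

(a) *$\delta(Q)=[T,Q]$ for some $T\in\mathcal E^0[[\lambda]]$.*

(b) *$e^{\operatorname{ad}S}Q=P^C$ for some $S\in\lambda\mathcal E^0[[\lambda]]$.*

*Proof.* For $S\in\lambda\mathcal E^0[[\lambda]]$ put $Q^t=e^{t\operatorname{ad}S}Q$. Its coefficients are polynomials in $t$, and $[Q^t,Q^t]=0$. From $\partial_tQ^t=[S,Q^t]$ and (7) we get
$$\partial_t\,\delta(Q^t)=[S,\delta(Q^t)]+[\dot S+\eta_{Q^t}(\bar C;S),\,Q^t].\tag{8}$$
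Apply $e^{-t\operatorname{ad}S}$ and integrate from 0 to 1. This gives
$$e^{-\operatorname{ad}S}\,\delta(e^{\operatorname{ad}S}Q)=\delta(Q)+[\Gamma(S),Q],\tag{9}$$
where
$$\Gamma(S)=\int_0^1e^{-t\operatorname{ad}S}\bigl(\dot S+\eta_{Q^t}(\bar C;S)\bigr)\,dt .$$
So (b) holds for $S$ if and only if $\delta(Q)=[-\Gamma(S),Q]$. The coefficient of $\lambda^m$ in $\Gamma(S)$ is $(m+1)S_{m+1}$ plus an expression in $S_1,\dots,S_m$. Hence $\Gamma$ is a bijection of $\lambda\mathcal E^0[[\lambda]]$ onto $\mathcal E^0[[\lambda]]$, and the lemma follows. $\square$

**4.4. Theorem.** *Let $P$ be a structure and let $C\in A_{[\theta]}[[\lambda]]$ be a cocycle.*

(i) *$P^C$ is a formal deformation of $P$.*

(ii) *Cohomologous cocycles give equivalent deformations.*

(iii) *If $\mathbb H^0(\mathcal E)=0$, every deformation equivalent to $P^C$ is associated to a cocycle cohomologous to $C$. This cocycle can be taken of the form $C-\operatorname{ad}T$ with $T\in\mathcal E^0[[\lambda]]$.*

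(iv) *$\eta_P$ induces a map $\mathbb H(\mathcal E)\to H(\mathcal E,\partial_P)$ whose image is central. If the image contains $H^\theta(\mathcal E,\partial_P)$, every formal deformation of $P$ is associated to a cocycle.*

*Proof.* (i) Let $Q=P^C$ and $F=[Q,Q]$. By (6),
$$\dot F=-2[\eta_Q(C),Q]=-\eta_Q(\bar C;F).$$
This equation is linear in $F$, and $F_0=0$. So $F=0$.

(ii) Let $Q$ be associated to $C+\mathbb DB$. We may take $B\in A_{[0]}[[\lambda]]$. By (i) and (4),
$$\delta(Q)=-\eta_Q(\mathbb DB)=[\eta_Q(\bar B),Q].$$
By 4.3, an equivalence $e^{\operatorname{ad}S}$ maps $Q$ to $P^C$.

(iii) Let $\varphi Q=P^C$ for an equivalence $\varphi$. The series $\exp(t\log\varphi)$ has coefficients polynomial in $t$. It preserves the bracket for all $t\in\mathbb N$, hence identically in $t$. Differentiating at $t=0$ shows that the coefficients of $\log\varphi$ are derivations of degree 0. They are inner by hypothesis, so $\varphi=e^{\operatorname{ad}S}$ with $S\in\lambda\mathcal E^0[[\lambda]]$. By 4.3, $\delta(Q)=[T,Q]=\eta_Q(\mathbb DT)$ for some $T$. Thus $Q$ is associated to $C-\mathbb DT$.

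(iv) By (4), $\eta_P\mathbb D=\pm\partial_P\eta_P$ on each homogeneous component, so $\eta_P$ induces a map in cohomology. If $B$ is a homogeneous cocycle and $[Y,P]=0$, then (5) shows that $[\eta_P(B),Y]$ is a $\partial_P$-coboundary. So the image is central.

Now assume that the image contains $H^\theta(\mathcal E,\partial_P)$, and let $Q$ be any deformation of $P$. We construct cocycles $C_m\in A_{[\theta]}$ successively. Suppose that the defect with respect to $\sum_{j<m}\lambda^jC_j$ is
$$\delta(Q)=\lambda^mR+O(\lambda^{m+1}),$$
which is trivially so for $m=0$. We have $[\dot Q,Q]=0$, so (6) gives $[\delta(Q),Q]=0$. Hence $[R,P]=0$. By hypothesis,
$$R=\eta_P(B)+[T,P]=\eta_P(B+\mathbb DT)$$
for a cocycle $B$ and some $T\in\mathcal E$. Taking components, we may assume $B\in A_{[\theta]}$ and $T\in\mathcal E^0$. The choice $C_m=-B-\mathbb DT$ removes the term $\lambda^mR$. Therefore $Q$ is associated to $\sum_m\lambda^mC_m$. $\square$
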